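# Multiplicity one for Fourier–Jacobi models by positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sun's multiplicity one theorem for Fourier–Jacobi models of $p$-adic general linear, unitary and symplectic groups. The proof stays on the group and treats all conjugacy classes by one argument. A distribution violating the Gelfand–Kazhdan criterion would, over some conjugacy class, be a multiple of a positive measure, and so could not change sign under an involution. We do not use the multiplicity one theorem of Aizenbud–Gourevitch–Rallis–Schiffmann, Harish-Chandra descent, linearization, or the classification of nilpotent orbits.

## 1. Introduction

Let $k$ be a non-archimedean local field of characteristic zero and $\psi$ a non-trivial character of $k$. Let $K$ be $k\times k$, a quadratic field extension of $k$, or $k$. Let $a\mapsto\bar a$ be, respectively, the swap, the conjugation, or the identity.

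Let $E$ be a free $K$-module of finite rank with a non-degenerate skew-Hermitian form $\langle\,,\rangle$, linear in the first variable. Its isometry group $G$ is $\mathrm{GL}(n)$, $\mathrm U(n)$ or $\mathrm{Sp}(2n)$, respectively. It preserves the symplectic $k$-form
$$[u,v]=\tfrac12\big(\langle u,v\rangle+\overline{\langle u,v\rangle}\big).$$
Let $\widetilde G$ be the inverse image of $G$ in the metaplectic group of this form, and let $\omega_\psi$ be the smooth oscillator representation.

**Theorem 1** (Sun [Sun, Theorem B]). *For every irreducible admissible smooth representation $\pi$ of $G$ and every genuine irreducible admissible smooth representation $\pi'$ of $\widetilde G$,*
$$\dim\operatorname{Hom}_G(\pi'\otimes\omega_\psi\otimes\pi,\mathbb C)\le1 .$$

### Previous proofs

I know of two proofs of the full theorem. Both reduce it, by the Gelfand–Kazhdan criterion, to the vanishing of certain distributions on $G\times E$.

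* Sun applies Harish-Chandra descent on the group, linearizes, and applies descent again on the Lie algebra. For $\mathrm{Sp}$ he then runs through the nilpotent orbits. The non-distinguished ones need an uncertainty theorem proved with wave front sets. The distinguished ones need their classification and $\mathfrak{sl}_2$-triples. For $\mathrm{GL}$ and $\mathrm U$ he quotes the main result of [AGRS]. That result needs descent, an analysis of nilpotent elements block by block, and a homogeneity theorem derived from the Weil representation [RS].
* Mezer [M2] gives a proof that also works in odd characteristic. It uses a weaker form of descent, the Cayley transform, and the separately proved theorem for $\mathrm{GL}$ [AGRS, M1]. It then classifies Lie algebra elements as orthogonal sums of several types of blocks and applies the arguments of [AGRS] and [Sun] to them.

### What is new

The theorem is known. The contribution here is a simpler proof, with two new ingredients.

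1. Proposition 5 replaces all the case analysis of orbits. It applies to every element of each of the three groups. Its proof uses only finite differences and the structure theorem for modules over a polynomial ring.
2. The induction on $\dim E$ is carried out directly on $G\times E$, by factoring off an elementary isometry. No field extensions, products of groups, or Lie algebra version of the theorem occur.

Several ideas are borrowed. In Section 4, Step 1 for $K\ne k$ is a group version of the first reduction in [RS, AGRS]. The polynomial substitutions of Step 2 follow [M1, M2]. The transvections of Step 3 are a multiplicative version of the shears of [AG, AGRS], and the partial Fourier transform is used as it is there. Sun's argument for distinguished nilpotent orbits also ends with a Haar measure on a Lagrangian. Proposition 5 shows that this ending is available for every conjugacy class.

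Sections 2–5 prove Theorem 1. Section 6 is not needed for it. It adds orthogonal groups, so that Sun's auxiliary Theorems C and D are also recovered in full.

## 2. Setting and standard tools

All spaces are Hausdorff, locally compact and totally disconnected. A distribution on $X$ is a linear functional on the space $\mathcal S(X)$ of locally constant, compactly supported functions. Distributions on a closed subset are identified with distributions on $X$ supported in that subset. The words *dimension*, *isotropic* and *Lagrangian*, and the symbol $\perp$, refer to $k$ and $[\,,]$.

### The extended group

An *anti-isometry* is a $k$-linear automorphism $\sigma$ of $E$ with $\langle\sigma u,\sigma v\rangle=\langle v,u\rangle$. It is conjugate-linear over $K$. There is one with $\sigma^2=1$: conjugate the coordinates in an orthogonal basis if $K\neq k$, and exchange the two halves of a symplectic basis if $K=k$.

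Let $\breve G$ be the group of isometries, labelled $\chi=1$, and anti-isometries, labelled $\chi=-1$. For $E=0$ this means $\breve G=\{\pm1\}$. If a subgroup of $\breve G$ acts on a space, a distribution $T$ on that space is *odd* if $hT=\chi(h)T$ for all $h$ in the subgroup.

Write $x^*$ for the adjoint of $x\in\operatorname{End}_K(E)$. The group $\breve G$ acts $K$-linearly on $\operatorname{End}_K(E)$, preserving $G$, by
$$h\cdot x=hxh^{-1}\quad(h\in G),\qquad \sigma\cdot x=\sigma x^*\sigma^{-1}\quad(\sigma\notin G).$$
Anti-isometries reverse products. The operators $\phi_v:u\mapsto\langle u,v\rangle v$ satisfy
$$\phi_v^*=-\phi_v,\qquad \phi_v^2=\langle v,v\rangle\phi_v,\qquad \operatorname{tr}_K(x\phi_v)=\langle xv,v\rangle,\qquad h\cdot\phi_v=\phi_{hv}\quad(h\in\breve G).\tag{1}$$

Let $G$ act on $G\times E$ by $h(g,v)=(hgh^{-1},hv)$. We use two extensions of this action to $\breve G$:
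$$\text{straight: }\ \sigma(g,v)=(\sigma\cdot g,\ \sigma v),\qquad\qquad\text{twisted: }\ \sigma(g,v)=(\sigma\cdot g,\ \sigma gv).$$

The twisted action arises from products. Suppose that an operator-valued function $n$ satisfies $h\cdot n(y)=n(hy)$ for all $h$ in a subgroup of $\breve G$. Then, for an isometry $g$ and an anti-isometry $\sigma$ in that subgroup,
$$\sigma\cdot\big(g\,n(y)\big)=n(\sigma y)\,(\sigma\cdot g)=(\sigma\cdot g)\,n(\sigma gy).\tag{2}$$

**Lemma 2.** *The two actions have the same odd distributions on $G\times E$.*

*Proof.* It suffices to show that every $G$-invariant distribution $T$ is invariant under $(g,v)\mapsto(g,gv)$. We apply the familiar identity "$T(ab)=T(ba)$" twice.

For $F\in\mathcal S(G\times G\times E)$ put
$$F^\flat(g,v)=\int_GF(b,b^{-1}g,v)\,db .$$
Every test function on $G\times E$ has this form. Let $\kappa(a,b,v)=(b,a,bv)$. Since $G$ is unimodular,
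$$(F\circ\kappa)^\flat(g,v)=\int_GF(b,gb^{-1},bv)\,db .$$
For each $b$, the second integrand is the first one evaluated at $(bgb^{-1},bv)$. Hence $T((F\circ\kappa)^\flat)=T(F^\flat)$. Finally, $\kappa^2(a,b,v)=(a,b,abv)$, so $(F\circ\kappa^2)^\flat(g,v)=F^\flat(g,gv)$. ∎

Theorem 1 will follow formally from the next statement.

**Theorem 3.** *Every odd distribution on $G\times E$ is zero.*

### Standard facts

Besides Witt's theorem, the proof of Theorem 3 uses three general facts. In (A) and (B), $\breve G$ acts continuously on a space $X$.

**(A) Localization** [Be, §1.4]. Let $X\to B$ be a continuous invariant map. If no fibre carries a non-zero odd distribution, then neither does $X$.

**(B) Frobenius descent** [Be, §1.5]. Let $X\to B$ be a continuous equivariant map. Suppose that $G$ is transitive on $B$ and that the stabilizer $G_b$ of $b\in B$ is unimodular. Then
$$T(f)=\int_{G/G_b}\eta\big(x\mapsto f(hx)\big)\,dh$$
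is a bijection between odd distributions $T$ on $X$ and $\breve G_b$-odd distributions $\eta$ on the fibre $X_b$. Moreover $\operatorname{supp}\eta=X_b\cap\operatorname{supp}T$.

**(C) Conjugacy classes.**

* Only finitely many classes of $G$ have a given characteristic polynomial. The class of $g$ is a locally closed analytic submanifold isomorphic to $G/G_g$, where $G_g$ is the centralizer. Its tangent vectors at $g$ have the form $yg-gy$ with $y\in\operatorname{Lie}G$. See [PR, §§3.1, 6.4].
* $G_g$ is unimodular. Indeed, it preserves the non-degenerate bilinear form $\operatorname{tr}_k((gxg^{-1}-x)y)$ on $\operatorname{Lie}G/\operatorname{Lie}G_g$.
* Every class is $\breve G$-stable [MVW, Ch. 4, Prop. I.2]; see also [RV]. For $\mathrm{GL}(n)$ this says that a matrix is conjugate to its transpose.

## 3. Positivity

Define the Fourier transform on $E$ by $\hat f(u)=\int_E f(v)\psi([u,v])\,dv$ and $\hat\eta(f)=\eta(\hat f)$. For a subspace $L$, let $\mu_L$ be a Haar measure on $L$, viewed as a distribution on $E$.

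**Lemma 4.** *Let $\mathcal L$ be a finite set of isotropic subspaces of $E$. If $\eta$ and $\hat\eta$ are supported in their union, then $\eta$ is a linear combination of the $\mu_L$ with $L\in\mathcal L$ Lagrangian.*

*Proof.* Let $\Delta_u$ be the difference operator $\eta(x)\mapsto\eta(x+u)-\eta(x)$. Choose any $u_M\in M^\perp$ for each $M\in\mathcal L$. The locally constant function $\prod_M(\psi([u_M,\cdot\,])-1)$ vanishes on $\operatorname{supp}\hat\eta$, so it annihilates $\hat\eta$. Therefore
$$\Big(\prod_{M\in\mathcal L}\Delta_{u_M}\Big)\eta=0\qquad\text{for all }u_M\in M^\perp.\tag{3}$$

We use the following observation twice.

> $(*)$ Let $\mathcal M\subset\mathcal L$. Suppose that a distribution $\zeta$ is supported in a finite union of affine subspaces $B_j$ and is killed by $\prod_{M\in\mathcal M}\Delta_{u_M}$ for all $u_M\in M^\perp$. Then each $x\in\operatorname{supp}\zeta$ satisfies $x+M^\perp\subset B_j$ for some $M\in\mathcal M$ and some $j$.

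Suppose that this fails at $x$. For each $j$ and each non-empty $I\subset\mathcal M$, the condition $x+\sum_{M\in I}u_M\in B_j$ then defines a proper, possibly empty, affine subspace of $\prod_{M\in\mathcal M} M^\perp$. Since $k$ is infinite, we can choose $(u_M)$ outside all of these. When we expand $(\prod\Delta_{u_M})\zeta=0$, every term other than $\pm\zeta$ vanishes near $x$. So $\zeta$ vanishes near $x$, a contradiction. This proves $(*)$.

Let $L\in\mathcal L$ be Lagrangian, and let $L^\circ$ be the set of points of $L$ lying in no other member of $\mathcal L$. Suppose that $x$ and $x+u$ are in $L^\circ$. Then $u\in L=L^\perp$, so by (3) we may apply $(*)$ to $\zeta=\Delta_u\eta$ and $\mathcal M=\mathcal L\setminus\{L\}$. For the $B_j$ we take the spaces $M$ and $M-u$ with $M\in\mathcal L$. The only one containing $x$ is $L$, and $M^\perp\subset L$ forces $M=L$. Hence $\Delta_u\eta$ vanishes near $x$.

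It follows that, for every lattice in $L$, the distribution $\eta|_{L^\circ}$ gives the same mass to all cosets contained in $L^\circ$. Thus $\eta=c_L\mu_L$ near $L^\circ$, for a constant $c_L$.

Now put $\zeta=\eta-\sum_Lc_L\mu_L$. It is supported in the union of the non-Lagrangian members of $\mathcal L$ and the intersections of pairs of distinct members. These all have dimension less than $\frac12\dim E$, so none contains any $M^\perp$. Also $\zeta$ satisfies (3), because $\Delta_{u_L}\mu_L=0$. By $(*)$, $\zeta=0$. ∎

**Proposition 5.** *Let $g\in G$, let $C$ be its commutant in $\operatorname{End}_K(E)$, and put*
$$R_g=\{v\in E:\ \langle cv,v\rangle=0\text{ for all }c\in C\}.$$
*Let $\eta\ne0$ be a $G_g$-invariant distribution on $E$ such that $\eta$ and $\hat\eta$ are supported in $R_g$. Then $\eta$ is a scalar multiple of $\mu_L$, for a Lagrangian $L$ depending only on $g$.*

*Proof.* Make $E$ a $K[t]$-module with $t$ acting as $g$, and write it as a direct sum of indecomposable modules $E_i$. The sum need not be orthogonal. Each $E_i$ has the form $K[t]/\mathfrak m^r$ with $\mathfrak m$ maximal, so its submodules form a finite chain.

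The projections onto the $E_i$ lie in $C$. Hence a $C$-stable subspace $M$ is the direct sum of the submodules $M\cap E_i$, and is determined by their dimensions. In particular there are only finitely many $C$-stable subspaces, as is classical [FHL].

Since $g^*=g^{-1}$, the algebra $C$ is closed under $*$. For $v\in R_g$ we get $\langle cv,c'v\rangle=\langle c'^*cv,v\rangle=0$, so $Cv$ is isotropic. Thus $R_g$ lies in the union of the finitely many $C$-stable isotropic subspaces.

By Lemma 4, $\eta=\sum c_L\mu_L$, summed over the $C$-stable Lagrangians. The $\mu_L$ are linearly independent eigenvectors of $G_g\subset C$. So $c_L\neq0$ only if $\mu_L$ is $G_g$-invariant. It remains to show that at most one $L$ has this property. We show that any such $L$ satisfies
$$\dim(L\cap E_i)=\tfrac12\dim E_i\qquad\text{for all }i.$$

Let $e\in C$ be the projection onto $E_i$, so that $L\cap E_i=eL$. Since $L$ is dual to $E/L$,
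$$\dim e^*L=\dim e(E/L)=\dim E_i-\dim eL .$$
So we must show that $\dim e^*L=\dim eL$. Like $e$, the idempotent $e^*$ is primitive in $C$. Hence $e^*E$ is an indecomposable module, of the same dimension as $eE$.

If $eE$ and $e^*E$ belong to the same maximal ideal, they are isomorphic. An isomorphism and its inverse, extended by zero on $\ker e$ and $\ker e^*$, are elements of $C$. They preserve $L$, so they identify $eL$ with $e^*L$.

Otherwise there are no non-zero homomorphisms between $eE$ and $e^*E$, so $ee^*=e^*e=0$. Then $se+s^{-1}e^*+(1-e-e^*)$ lies in $G_g$ for every $s\in k^\times$. Its determinant on $L$ is $s^{\dim eL-\dim e^*L}$. Since it preserves $\mu_L$, the exponent is zero. ∎

## 4. Proof of Theorem 3

We use induction on $\dim E$, with $k$ and $K$ fixed. If $E=0$, then $G\times E$ is a point and an odd distribution equals its negative.

Let $E\neq0$. Put $q(g,v)=\langle v,v\rangle$ if $K\ne k$, and $q(g,v)=\langle gv,v\rangle$ if $K=k$.

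### Step 1. Odd distributions are supported where $q=0$

Below, $E_0$ is a proper non-degenerate free submodule of $E$, with groups $G_0\subset\breve G_0$.

**Case $K\neq k$.** Use the straight action. The functions $a=\langle v,v\rangle$ and $b=\langle gv,v\rangle$ are invariant, so by (A) we may fix their values, with $a\ne0$. Since $\bar a=-a$, the element $a$ is a unit. Multiplying $g$ by a scalar $z$ with $z\bar z=1$ commutes with the action and replaces $b$ by $zb$. So we may assume that $b-a$ is also a unit.

By Witt's theorem and (B), we may fix $v$. Its stabilizer is $\breve G_0$, where $E_0=(Kv)^\perp$. We must show that
$$F=\{g\in G:\langle gv,v\rangle=b\}$$
carries no non-zero $\breve G_0$-odd distribution.

Put $\lambda=(b-a)/a^2$ and $n(y)=1+\lambda\phi_{v+y}$ for $y\in E_0$. Then
$$n(y)v=(b/a)v+\lambda a\,y .$$
So for $g\in F$ there is a unique $y'\in E_0$ with $n(y')v=gv$. By (1), $n(y')^*n(y')=1+\nu\phi_{v+y'}$ for some $\nu\in K$. Therefore $a=\langle gv,gv\rangle=a+\nu a^2$, which gives $\nu=0$ and $n(y')\in G$. Thus $g=n(y')g_0=g_0n(y)$, with $g_0\in G_0$ and $y=g_0^{-1}y'$.

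Consequently $(g_0,y)\mapsto g_0n(y)$ is a homeomorphism onto $F$ from the closed subset of $G_0\times E_0$ where $n(y)\in G$. By (1) and (2), it is equivariant for the twisted action on $G_0\times E_0$. The induction hypothesis finishes this case.

**Case $K=k$.** Use the twisted action. By (A) we may fix the value $b\ne0$ of the invariant function $\langle gv,v\rangle$. The map $(g,v)\mapsto(v,gv)$ takes values in the space of pairs $(v,w)$ with $\langle w,v\rangle=b$. It is equivariant if anti-isometries act on pairs by $\sigma(v,w)=(\sigma w,\sigma v)$.

By Witt's theorem and (B), we may fix $(v,w)$. Put $E_0=\{v,w\}^\perp$. The stabilizer consists of $G_0$ and the anti-isometries $\sigma$ exchanging $v$ and $w$. Define $r\in G$ by $rv=w$, $rw=-v$ and $r|_{E_0}=1$. The fibre is $rG_v$, where $G_v$ is the stabilizer of $v$ in $G$.

The element $r$ commutes with $G_0$. For $\sigma$ as above, $\sigma'=\sigma r=r^{-1}\sigma$ fixes $v$, negates $w$, and satisfies $\sigma\cdot(rj)=r(\sigma'\cdot j)$. So we may replace the fibre by $G_v$, with $\breve G_0$ embedded in $\breve G$ by $hv=v$ and $hw=\chi(h)w$.

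For $y\in E_0$ and $t\in k$, put
$$n_t(y)=1+\phi_{v+y}-\phi_y+(t-1)\phi_v:\quad u\mapsto u+\langle u,v\rangle y+\langle u,y\rangle v+t\langle u,v\rangle v .$$
The operator $n_t(y)-1$ is skew-adjoint, has square zero, and kills $v$. Hence $n_t(y)\in G_v$. Also $n_t(y)w=w+by+btv$, while every $j\in G_v$ sends $w$ into $w+E_0+kv$.

As before, it follows that $(g_0,y,t)\mapsto g_0n_t(y)$ is a homeomorphism $G_0\times E_0\times k\to G_v$. By (1) and (2), it is equivariant for the twisted action on $G_0\times E_0$ and the trivial action on $k$. The induction hypothesis finishes this case too.

### Step 2. On the support, $K[g]v$ is isotropic

Suppose that Theorem 3 fails for $E$. The characteristic polynomial of $g$ over $k$ is $\breve G$-invariant. By (A), it has a fibre $G_P\subset G$, over a polynomial $P$, such that the space $\mathcal D$ of odd distributions on $G_P\times E$ is non-zero.

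Let $\Sigma$ be the union of the supports of the elements of $\mathcal D$. By Lemma 2, a homeomorphism of a closed $\breve G$-stable subset of $G_P\times E$ containing $\Sigma$ preserves $\Sigma$ if it commutes with either one of the two actions.

Call $p=\sum c_it^i\in K[t,t^{-1}]$ *self-adjoint* if $c_{-i}=\bar c_i$. Then $p(g)^*=p(g)$ and $p(\sigma\cdot g)=\sigma p(g)\sigma^{-1}$. For all but finitely many $s\in k$, the element $1+sp$ is a unit of the finite-dimensional algebra $K[t,t^{-1}]/(P)$. For these $s$, the map
$$(g,v)\mapsto(g,\ v+s\,p(g)v)$$
is a homeomorphism of $G_P\times E$ commuting with the straight action.

Let $(g,v)\in\Sigma$. By Step 1, $q(g,v+s\,p(g)v)=0$ for all these $s$. The coefficient of $s$ gives
$$\langle p(g)v,v\rangle=0\quad(K\ne k),\qquad\qquad\langle g\,p(g)v,v\rangle=0\quad(K=k).$$
If $K\ne k$, the self-adjoint elements span $K[t,t^{-1}]$ over $K$. If $K=k$, then $\langle p(g)v,v\rangle=0$ holds automatically, and every Laurent polynomial is $p_1+tp_2$ with $p_1,p_2$ self-adjoint. In both cases $\Sigma$ lies in the closed $\breve G$-stable set
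$$Z=\{(g,v)\in G_P\times E:\ \langle g^iv,v\rangle=0\text{ for all }i\in\mathbb Z\}.$$

### Step 3. Over an open conjugacy class, $v$ lies in $R_g$

Let $(g,v)\in Z$ and $s\in k$. The subspace $W=K[g]v$ is isotropic. The transvection $1+s\phi_v$ lies in $G$ and acts trivially on $W$ and on $E/W$. So $g(1+s\phi_v)$ agrees with $g$ on both, and has characteristic polynomial $P$. Hence
$$(g,v)\mapsto\big(g(1+s\phi_v),\ v\big)$$
is a homeomorphism of $Z$, with inverse given by $-s$. By (2) it commutes with the twisted action, so it preserves $\Sigma$.

Let $Y$ be the closure of the projection of $\Sigma$ to $G_P$. By (C), $Y$ is a finite union of locally closed conjugacy classes, so one of them, $O$, is open in $Y$. Fix $g\in O$.

If $(g,v)\in\Sigma$, then $g(1+s\phi_v)$ lies in $Y$ for all $s$, and hence in $O$ for small $s$. So $g\phi_v$ is tangent to $O$ at $g$, and $g\phi_v=yg-gy$ for some $y$. For every $c\in\operatorname{End}_K(E)$ commuting with $g$,
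$$\langle cv,v\rangle=\operatorname{tr}_K(c\phi_v)=\operatorname{tr}_K(cg^{-1}yg-cy)=0 .$$
Thus $(g,v)\in\Sigma$ implies $v\in R_g$.

### Step 4. The contradiction

Elements of $\mathcal D$ are distributions on $Y\times E$, so they can be restricted to its open subset $O\times E$. By the definition of $Y$, some $T\in\mathcal D$ has non-zero restriction.

Use the straight action. By (B) and (C), this restriction corresponds to a non-zero distribution $\eta$ on $E$ that is odd under the stabilizer $\breve G_g$. This stabilizer contains an anti-isometry, because $O$ is $\breve G$-stable.

The Fourier transform in the variable $v$ commutes with $G$ and intertwines each anti-isometry $\sigma$ with $-\sigma$. So the transform $\widehat T$ also lies in $\mathcal D$. By the formula in (B), its restriction to $O\times E$ corresponds to $\hat\eta$.

By Step 3, both $\eta$ and $\hat\eta$ are supported in $R_g$. By Proposition 5, $\eta$ is a non-zero multiple of a positive measure. A homeomorphism cannot send a non-zero positive measure to its negative, so $\eta$ is not odd. This contradiction proves Theorem 3. ∎

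## 5. Proof of Theorem 1

This deduction is the standard one (compare [Sun, Appendices A and B]). We use the Gelfand–Kazhdan criterion [GK] in the following general form, recorded in [AGRS, Corollary 1.1].

> Let $J$ be a second countable, locally compact, totally disconnected group and $G$ a closed subgroup, both unimodular. Let $\tau$ be a continuous involutive anti-automorphism of $J$ preserving $G$. Suppose that $\tau$ fixes every distribution on $J$ invariant under conjugation by $G$. Then, for irreducible admissible representations $\Pi$ of $J$ and $\pi$ of $G$,
> $$\dim\operatorname{Hom}_G(\Pi\otimes\pi,\mathbb C)\cdot\dim\operatorname{Hom}_G(\Pi^\vee\otimes\pi^\vee,\mathbb C)\le1.\tag{4}$$

Let $H=E\times k$ be the Heisenberg group, with product $(u,t)(u',t')=(u+u',t+t'+[u,u'])$. The group $J=G\ltimes H$ is unimodular. Fix an anti-isometry $\sigma$ with $\sigma^2=1$. Define an involutive automorphism $\alpha$ of $J$ by
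$$\alpha\big(g\,(v,t)\big)=\sigma g\sigma^{-1}\,(-\sigma v,-t),$$
and put $\tau(j)=\alpha(j^{-1})$. Then
$$\tau\big(g\,(v,t)\big)=(\sigma\cdot g)\,(\sigma gv,t).$$
So $\tau$ and conjugation by $G$ generate the twisted action on $J=(G\times E)\times k$, with trivial action on $k$. If $T$ is a $G$-invariant distribution on $J$, then $T-\tau T$ is odd, and it vanishes by Theorem 3. Thus (4) holds.

The character of $\Pi$ is a $G$-invariant distribution on $J$. So is the character of $\pi$, viewed as supported on $G$. Both are therefore fixed by $\tau$. Irreducible admissible representations are determined by their characters [BZ, §2], so $\Pi^\vee\cong\Pi\circ\alpha$ and $\pi^\vee\cong\pi\circ\alpha$. The two factors in (4) are then equal, and
$$\dim\operatorname{Hom}_G(\Pi\otimes\pi,\mathbb C)\le1.\tag{5}$$

Finally take $\Pi=\pi'\otimes\omega_\psi$, with $H$ acting on the second factor. Both factors are genuine, so $\Pi$ is a smooth representation of $J$. Recall that $\omega_\psi|_H$ is irreducible and admissible.

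* $\Pi$ is irreducible. Every $H$-submodule has the form $V\otimes\omega_\psi$, and it is $G$-stable only if $V\subset\pi'$ is $\widetilde G$-stable.
* $\Pi$ is admissible. For a compact open subgroup $U\subset J$, the space $\omega_\psi^{U\cap H}$ is finite-dimensional. So it is fixed pointwise by a compact open subgroup $U'\subset\widetilde G$ mapping into $U$. Then $\Pi^U\subset\pi'^{\,U'}\otimes\omega_\psi^{U\cap H}$.

Hence (5) applies to $\Pi$, and this is Theorem 1. ∎

## 6. Complement: orthogonal groups

Sun's Theorems C and D assert (5), and the $\tau$-invariance of $G$-invariant distributions, for the Jacobi group of any $\pm$-Hermitian module over a product of finite extensions of $k$. They follow as in Section 5 by applying Theorem 3 to one factor at a time. When $K\ne k$, a Hermitian form becomes skew-Hermitian after scaling. So the only missing factors are the orthogonal ones, for which Sun quotes [AGRS]. Our method covers them too.

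**Proposition 6.** *Theorem 3 also holds for $K=k$ and a symmetric form.*

*Proof.* Put $[\,,]=\langle\,,\rangle$, and call $L$ Lagrangian if $L=L^\perp$. Sections 2 and 3 are unchanged, except that now $\breve G=G\times\{\pm1\}$ and $\phi_v^*=\phi_v$. Steps 1 and 2 run as for $K\ne k$, with $q=\langle v,v\rangle$, $z=\pm1$ and $p=t^i+t^{-i}$.

In Step 3, put $x=g-g^{-1}$ and $\xi=x\phi_v+\phi_vx$. On $Z$, the operator $\xi$ is skew-adjoint, kills $W$, has image in $W$, and depends only on $v$ and $xv$. Hence
$$(g,v)\mapsto\big((1+s\xi)g(1+s\xi),\ v\big)$$
is a homeomorphism of $Z$. It commutes with the straight action. The trace computation now gives $\langle cxv,v\rangle=0$ for all $c\in C$.

Step 4 therefore produces a non-zero $\breve G_g$-odd distribution $\eta$ with the following property: for every $v$ in the support of $\eta$ or $\hat\eta$, the space $M=Cv$ satisfies $xM\subset M^\perp$.

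Write $E=A\oplus V$ orthogonally, with $x$ invertible on $A$ and nilpotent on $V$. Then $M\cap A$ is isotropic. On $V$ we have $g=\varepsilon\exp N$, where $\varepsilon^2=1$ and $N$ is nilpotent and skew-adjoint. Complete $N$ to an $\mathfrak{sl}_2$-triple in $\mathfrak o(V)$ commuting with $\varepsilon$, with weight spaces $V_j$. Choose the summands $E_i\subset V$ to be irreducible $\mathfrak{sl}_2$-modules on which $\varepsilon$ is scalar.

For the projection $e$ onto such an $E_i$ we have $e^*E\cong eE$. As in Proposition 5, this gives $\dim eM^\perp=\dim E_i-\dim eM$. The kernel of $x$ on $E_i$ is a line, so $xM\subset M^\perp$ yields $2\dim eM\le\dim E_i+1$. Hence $M\cap V\subset V_{\ge0}$.

Put $E''=\bigoplus_jV_{2j}$ and $E'=(E'')^\perp$. Then $M\cap E'\subset(M\cap A)\oplus V_{>0}$ is isotropic. So $\eta$ and $\hat\eta$ are supported in $R_{g|E'}\times E''_{\ge0}$. Applying Proposition 5 to $\eta(\,\cdot\otimes f)$ for all $f\in\mathcal S(E'')$ gives $\eta=\mu_L\otimes\eta''$.

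Since $\widehat{\eta''}$ is supported in $E''_{\ge0}$, the distribution $\eta''$ is invariant under translation by $E''_{>0}$. Therefore
$$\eta=\mu_L\otimes\eta_0\otimes\mu_{E''_{>0}}$$
for some distribution $\eta_0$ on $V_0$.

By (C), choose an anti-isometry $\sigma$ of $E'$ fixing $g|_{E'}$. It preserves $L$, by the uniqueness in Proposition 5. Extend it by $(-1)^j$ on $V_{2j}$. Then $\sigma\in\breve G_g$, and $\sigma\eta$ is a positive multiple of $\eta$. This contradicts $\sigma\eta=-\eta$. ∎

## References

[AG] A. Aizenbud, D. Gourevitch, *A proof of the multiplicity one conjecture for $\mathrm{GL}_n$ in $\mathrm{GL}_{n+1}$*, arXiv:0707.2363.

[AGRS] A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, *Multiplicity one theorems*, Ann. of Math. 172 (2010), 1407–1434; arXiv:0709.4215.

[Be] J. Bernstein, *$P$-invariant distributions on $\mathrm{GL}(N)$ and the classification of unitary representations of $\mathrm{GL}(N)$ (non-Archimedean case)*, Lecture Notes in Math. 1041, Springer, 1984, 50–102.

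[BZ] J. Bernstein, A. Zelevinsky, *Representations of the group $\mathrm{GL}(n,F)$, where $F$ is a non-archimedean local field*, Russian Math. Surveys 31:3 (1976), 1–68.

[FHL] P. Fillmore, D. Herrero, W. Longstaff, *The hyperinvariant subspace lattice of a linear transformation*, Linear Algebra Appl. 17 (1977), 125–132.

[GK] I. Gelfand, D. Kazhdan, *Representations of the group $\mathrm{GL}(n,K)$ where $K$ is a local field*, in Lie Groups and Their Representations (Budapest, 1971), Halsted, 1975, 95–118.

[M1] D. Mezer, *Multiplicity one theorem for $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ over a local field of positive characteristic*, arXiv:1905.01321.

[M2] D. Mezer, *Multiplicity one theorems over positive characteristic*, arXiv:2010.16112.

[MVW] C. Mœglin, M.-F. Vignéras, J.-L. Waldspurger, *Correspondances de Howe sur un corps $p$-adique*, Lecture Notes in Math. 1291, Springer, 1987.

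[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[RS] S. Rallis, G. Schiffmann, *Multiplicity one conjectures*, arXiv:0705.2168.

[RV] A. Roche, C. R. Vinroot, *A factorization result for classical and similitude groups*, arXiv:1607.06647.

[Sun] B. Sun, *Multiplicity one theorems for Fourier–Jacobi models*, Amer. J. Math. 134 (2012), 1655–1678; arXiv:0903.1417.
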